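# A short proof of the slow entropy formula, for every ergodic measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Qiao computed the slow entropy of a $C^{1+r}$ action of $\mathbb R^k$ when the invariant measure is hyperbolic or absolutely continuous. We give a short proof of their formula, and of their local entropy theorem, that needs neither assumption. The information in a Bowen ball is treated as a function of the set of times that defines the ball. After rescaling, three properties determine this function on all symmetric convex sets.

## 1. Introduction

Let $\alpha$ be a continuous action of $\mathbb R^k$ by $C^{1+r}$ diffeomorphisms $\alpha^t$ of a closed manifold $M$, where $0<r\le1$. As usual, the $C^{1+r}$ norms are bounded for $|t|\le1$. Let $\mu$ be an ergodic invariant probability measure, with Lyapunov functionals $\chi_i$. Put $h(v)=h_\mu(\alpha^v)$. For nonempty compact $A\subset\mathbb R^k$ write
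$$d_A(x,y)=\max_{t\in A}d(\alpha^tx,\alpha^ty),\qquad B_A(x,\varepsilon)=\{y:d_A(x,y)\le\varepsilon\},\qquad I_x(A,\varepsilon)=-\log\mu(B_A(x,\varepsilon)).$$

Let $p$ be a norm on $\mathbb R^k$ with unit ball $K$. Let $N(n,\varepsilon,\beta)$ be the least number of balls $B_{nK}(\cdot,\varepsilon)$ whose union has measure at least $1-\beta$. Following [KT] and [DQ, §2.3], the *slow entropy* is
$$sh_\mu(\alpha,p)=\lim_{\varepsilon,\beta\to0}\limsup_{n\to\infty}\frac1n\log N(n,\varepsilon,\beta).$$

**Previous results.** A. Katok, S. Katok and Rodriguez Hertz [KKR14] computed this quantity for affine actions on tori with Lebesgue measure. The most general result I know is that of Dong and Qiao [DQ, Theorems 1.2 and 1.3]. For a locally free action, and $\mu$ hyperbolic or absolutely continuous, they obtain
$$sh_\mu(\alpha,p)=\sum_i\gamma_i\max_{p(t)\le1}\chi_i(t), \tag{1}$$
together with a pointwise version. Here the $\gamma_i$ are the transversal dimensions of Ledrappier and Young.

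Their two cases have separate proofs. The hyperbolic case uses conditional measures on coarse Lyapunov foliations [BRW], covering and density lemmas for Bowen balls [BR], and an adaptation of the rectangle counting of Barreira, Pesin and Schmeling [BPS]. General measures are left open [DQ, Question 7.1].

**What is new.** We prove the following, with no assumption on $\mu$ beyond ergodicity.

**Theorem.** *Let $\gamma_i$ be any numbers such that*
$$2h(v)=\sum_i\gamma_i|\chi_i(v)|\quad\text{for a dense set of }v\in\mathbb R^k. \tag{2}$$
*Put $H=\sum_i\gamma_i\max_K\chi_i$. Then $sh_\mu(\alpha,p)=H$, and for $\mu$-almost every $x$,*
$$\lim_{\varepsilon\to0}\liminf_{n\to\infty}\frac{I_x(nK,\varepsilon)}n=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac{I_x(nK,\varepsilon)}n=H. \tag{3}$$

**Corollary.** *Formula (1) and its pointwise version hold for every ergodic invariant measure.*

Indeed, for the transversal dimensions, (2) is the sum of the Ledrappier–Young formulas for $\alpha^v$ and $\alpha^{-v}$, with $v$ generic. See [LY, Theorem C′], and [BRW] for $C^{1+r}$ maps.

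The statement (1) presupposes that the transversal dimensions do not depend on the generic element used to define them ([BRW]; [DQ, Theorem 1.1]). That fact only gives the symbols in (1) their meaning, and the proof of the Theorem does not use it. The final remark shows that our argument also produces numbers satisfying (2) by itself.

**Method.** We form a limit $F(A)$ of $\frac1nI_x(nA,e^{-\delta n})$ and show three things:

- $F$ is submodular;
- $F$ depends on a convex set only through the maxima of finitely many linear functionals;
- on segments, $F$ is the ordinary entropy.

Elementary convex geometry then gives $F(K)=H$. The proof uses no invariant foliations, leafwise measures, product structure theorems or Besicovitch-type lemmas.

Viewing information as a function of a region in the acting group goes back to Milnor [Mi]. The radii $e^{-\delta n}$ are taken from Ben Ovadia and Rodriguez Hertz [BR]. The splitting (9) below is an analogue of the product structure of entropy in [BRW].

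## 2. Conventions and classical tools

The Theorem does not depend on the choice of metric. So embed $M$ in some $\mathbb R^D$ and let $d$ be the Euclidean distance. By the chain rule and Taylor's formula there is $L>0$ such that, for all $s\in\mathbb R^k$ and all $u\in T_zM$ with $|u|\le1$,
$$d(\alpha^sy,\alpha^sz)\le e^{L(1+|s|)}d(y,z),\qquad |\alpha^s(\exp_zu)-\alpha^sz-D_z\alpha^su|\le e^{L(1+|s|)}|u|^{1+r}. \tag{4}$$
In particular, replacing $nK$ by $nK\cap\mathbb Z^k$ changes $d_{nK}$ by a bounded factor and does not affect the Theorem.

We use Abramov's formula $h(\theta v)=|\theta|h(v)$, Wiener's pointwise ergodic theorem for averages over centred balls in $\mathbb R^k$, and the following standard results.

**Oseledets' theorem** ([KKR11, Proposition 2.1], [BRW, Theorem 2.4]). For almost every $x$ there is a splitting $T_xM=\bigoplus E_i$ such that, uniformly in $w=\sum w_i\ne0$,
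$$\log|D_x\alpha^tw|=\max_i\big(\log|w_i|+\chi_i(t)\big)+o(|t|)\qquad(|t|\to\infty). \tag{5}$$
This combines the growth rates on the $E_i$ with the subexponential decay of angles. The zero functional is allowed among the $\chi_i$.

**Pesin charts for one map** $f=\alpha^v$ ([KM]). Let $\kappa$ be half the least positive exponent of $f$, or $1$ if there is none, and let $0<\delta<\kappa$. On an invariant set of full measure there is a measurable function $\ell\ge1$ with $\ell(fz)\le e^\delta\ell(z)$, and there are charts $\Phi_z$, defined on $\{y:d(y,z)\le1/\ell(z)\}$, with
$$d(y,z)\le|\Phi_zy|\le\ell(z)\,d(y,z).$$
Chart coordinates split into unstable and centre-stable parts, with $|w|=\max(|w^u|,|w^{cs}|)$. Whenever $w=\Phi_zy$ and $\tilde w=\Phi_{fz}(fy)$ are both defined,
$$|\tilde w^{cs}|\le e^\delta|w|,\qquad\text{and}\qquad|\tilde w^u|\ge e^\kappa|w|\ \text{ if }|w^u|=|w|. \tag{6}$$

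**Entropy of one map** $f=\alpha^v$. For almost every $x$, the Brin–Katok theorem [BK] gives
$$\lim_{\varepsilon\to0}\liminf_{n\to\infty}\tfrac1nI_x(n[0,v],\varepsilon)=h(v). \tag{7}$$
For a countable partition $\mathcal P$ of finite entropy, the Shannon–McMillan–Breiman theorem gives, almost everywhere,
$$\lim_{n\to\infty}-\tfrac1n\log\mu\Big(\big(\textstyle\bigvee_{j=0}^nf^{-j}\mathcal P\big)(x)\Big)\le h(v).$$
These hold even if $f$ is not ergodic. In general the right sides are, respectively, the local entropy of $f$ at $x$ and the entropy of the ergodic component of $x$. Both functions are $\alpha$-invariant and have integral $h(v)$, so both equal $h(v)$ almost everywhere.

**Hulls.** Identify linear functionals on $\mathbb R^k$ with vectors. Let $\Lambda$ consist of the vectors $\pm\chi_i/|\chi_i|$ for $\chi_i\neq0$, together with an orthonormal basis of $\bigcap_i\ker\chi_i$ and its negative. Thus $\Lambda$ is a finite, symmetric, spanning set of unit vectors. For compact $A\neq\emptyset$ and $\mathbf a\in\mathbb R^\Lambda$, put
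$$\sigma(A)=\big(\max_A\lambda\big)_{\lambda\in\Lambda},\qquad P(\mathbf a)=\{t:\lambda(t)\le a_\lambda\text{ for all }\lambda\in\Lambda\},\qquad\widehat A=P(\sigma(A)).$$
We call $\sigma(A)$ the *support vector* of $A$, and we compare such vectors coordinatewise. The *hull* $\widehat A$ is a compact convex set that contains $A$ and has the same support vector.

## 3. Three lemmas

The first lemma is a version for balls of Shannon's submodularity inequality.

**Lemma 1.** *Let $\rho_0,\rho_1,\rho_2$ be continuous pseudometrics on $M$ with $\rho_0\le\min(\rho_1,\rho_2)$, and let $\rho_3=\max(\rho_1,\rho_2)$. Put $V_j(x,\varepsilon)=\mu\{y:\rho_j(x,y)\le\varepsilon\}$. Then*
$$\int\frac{V_1(x,\varepsilon)\,V_2(x,\varepsilon)}{V_3(x,2\varepsilon)\,V_0(x,3\varepsilon)}\,d\mu(x)\le1.$$
*Consequently, given a sequence of such pseudometrics and radii indexed by $n$, for almost every $x$ and all large $n$,*
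$$-\log V_3(x,2\varepsilon)-\log V_0(x,3\varepsilon)\le-\log V_1(x,\varepsilon)-\log V_2(x,\varepsilon)+2\log n.$$

*Proof.* All the $V_j$ are positive on the support of $\mu$. Let $E_{y,z}=\{x:\rho_1(x,y)\le\varepsilon,\ \rho_2(x,z)\le\varepsilon\}$. By Fubini's theorem the integral equals
$$\iint\bigg(\int_{E_{y,z}}\frac{d\mu(x)}{V_3(x,2\varepsilon)V_0(x,3\varepsilon)}\bigg)d\mu(z)\,d\mu(y).$$
If $x\in E_{y,z}$, the triangle inequality gives
$$V_3(x,2\varepsilon)\ge\mu(E_{y,z}),\qquad V_0(x,3\varepsilon)\ge V_0(y,2\varepsilon),\qquad\rho_0(y,z)\le2\varepsilon.$$
So the inner integral is at most $\mathbf 1[\rho_0(y,z)\le2\varepsilon]/V_0(y,2\varepsilon)$, whose integral in $z$ is $1$. The second assertion follows from Markov's inequality and the Borel–Cantelli lemma. ∎

The second lemma says that orbits which are exponentially close on a set of times are also exponentially close on its hull.

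**Lemma 2.** *Let $x$ satisfy (5), let $T\subset\mathbb R^k$ be compact and star-shaped, and let $\delta>0$. For all large $n$,*
$$B_{nT}(x,e^{-2\delta n})\subset B_{n\widehat T}(x,e^{-\delta n}).$$

*Proof.* Suppose that, for infinitely many $n$, some $y_n$ lies in the first ball but not the second. Put
$$\varphi_n(t)=\tfrac1n\log d(\alpha^{nt}x,\alpha^{nt}y_n).$$
By (4), $|\varphi_n(t)-\varphi_n(s)|\le L|t-s|+L/n$. Also $\max_T\varphi_n\le-2\delta$ and $\max_{\widehat T}\varphi_n>-\delta$. So a subsequence converges locally uniformly to an $L$-Lipschitz function $\varphi$ with
$$\max_T\varphi\le-2\delta,\qquad\max_{\widehat T}\varphi\ge-\delta.$$

*Claim: near any $t$ with $\varphi(t)<0$, we have $\varphi=\max_i(c_i+\chi_i)$ for some constants $c_i\in[-\infty,\infty)$.*

Write $\alpha^{nt}y_n=\exp_{\alpha^{nt}x}u_n$ with $|u_n|=e^{n\varphi(t)+o(n)}$, and write $u_n=D_x\alpha^{nt}w_n$. Fix $s$ with $2L|s|<r|\varphi(t)|$. The Taylor error in (4), for $\alpha^{ns}$ and $u_n$, is at most $e^{n((1+r)\varphi(t)+L|s|)+o(n)}$. This is exponentially smaller than
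$$d(\alpha^{n(t+s)}x,\alpha^{n(t+s)}y_n)\ge e^{n(\varphi(t)-L|s|)+o(n)}.$$
Hence, by (5),
$$\varphi(t+s)=\lim\tfrac1n\log|D_x\alpha^{n(t+s)}w_n|=\lim\max_i\big(\tfrac1n\log|w_{n,i}|+\chi_i(t+s)\big).$$
Passing to a subsequence on which each $\frac1n\log|w_{n,i}|$ has a limit $c_i$ proves the claim.

Let $T$ be star-shaped about $t_0$. For $0\le\theta\le1$ put $T_\theta=t_0+\theta(T-t_0)\subset T$. Its hull is $t_0+\theta(\widehat T-t_0)$. So $m(\theta)=\max_{\widehat{T_\theta}}\varphi$ is continuous, and $m(0)\le-2\delta$.

Suppose $m(\theta)<0$. By the claim, $\varphi$ is locally convex, hence convex, on $\widehat{T_\theta}$. Moreover, at each $t\in\widehat{T_\theta}$ some $\chi_i$ is a subgradient. By the definition of the hull there is $t'\in T_\theta$ with $\chi_i(t')\ge\chi_i(t)$. Then
$$\varphi(t)\le\varphi(t')-\chi_i(t'-t)\le-2\delta.$$
Thus $m$ takes no value in $(-2\delta,0)$. By continuity $m(1)\le-2\delta$, a contradiction. ∎

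The third lemma concerns a single diffeomorphism and is essentially due to Ben Ovadia and Rodriguez Hertz [BR]. We include a proof, using Mañé's partition [Ma].

**Lemma 3.** *For each $v$ there is $C_v>0$ such that, for every small $\delta>0$ and almost every $x$,*
$$\limsup_{n\to\infty}\tfrac1nI_x(n[0,v],e^{-\delta n})\le h(v)+C_v\delta.$$

*Proof.* Take the charts for $f=\alpha^v$ and $\delta<\kappa$. It suffices to treat almost every $x$ in $\Gamma=\{\ell\le\ell_0\}$, for arbitrary $\ell_0\ge 1$. Let $\tau$ be the first return time to $\Gamma$. For $s>0$, let $\mathcal Q_s$ be a partition of $M$ into $O(e^{Ds})$ sets of diameter at most $e^{-s}$. Define $b$ by $e^b=\ell_0e^\delta\operatorname{Lip}(f)$.

Let $\mathcal P$ consist of $M\setminus\Gamma$ and the sets $\Gamma\cap\{\tau=j\}\cap Q$, for $j\ge1$ and $Q\in\mathcal Q_{bj}$. It has finite entropy because $\int_\Gamma\tau\,d\mu\le1$. If $z\in\Gamma$, $y\in\mathcal P(z)$ and $0\le i<\tau(z)$, then
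$$d(f^iy,f^iz)\le\operatorname{Lip}(f)^ie^{-b\tau(z)}\le\ell_0^{-1}e^{-\delta i}\le1/\ell(f^iz).$$

Put $n'=n+\lceil2\delta n/\kappa\rceil$ and $\mathcal R_n=\bigvee_{j=0}^{n'}f^{-j}\mathcal P$. Let $y\in\mathcal R_n(x)\cap\mathcal Q_{3\delta n}(x)$. By the last display, $w_j=\Phi_{f^jx}(f^jy)$ is defined and $|w_j|\le1$ for $0\le j\le n'$. Also $|w_0|\le\ell_0e^{-3\delta n}$.

Call $j$ *unstable* if $|w_j^u|=|w_j|$. By (6), every time after an unstable time is unstable. Let $j\le n$.

- If $j$ is unstable, then $|w_j|\le e^{-\kappa(n'-j)}\le e^{-2\delta n}$.
- Otherwise no time up to $j$ is unstable, and $|w_j|\le e^{\delta j}|w_0|\le\ell_0e^{-2\delta n}$.

Using (4) between integer times, we get $\mathcal R_n(x)\cap\mathcal Q_{3\delta n}(x)\subset B_{n[0,v]}(x,e^{-\delta n})$ for large $n$.

The inequality
$$\mu\big(\mathcal R_n(x)\cap\mathcal Q_{3\delta n}(x)\big)\ge\frac{\mu(\mathcal R_n(x))}{n^2\,\#\mathcal Q_{3\delta n}}$$
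fails on a set of measure at most $n^{-2}$, as one sees by summing over the cells where it fails. The Borel–Cantelli lemma and the Shannon–McMillan–Breiman theorem now give the bound $(1+2\delta/\kappa)h(v)+3D\delta$. ∎

## 4. The limiting information function

Let $\mathcal V$ be the union of $\mathbb Q\Lambda$ and a countable dense set of vectors satisfying (2). Fix a typical point $x$. Only countably many almost-everywhere statements will be used. Let $\omega$ be any nonprincipal ultrafilter on $\mathbb N$, and for nonempty compact $A$ define
$$F_\delta(A)=\lim_{n\to\omega}\tfrac1nI_x(nA,e^{-\delta n}),\qquad F(A)=\lim_{\delta\downarrow0}F_\delta(A)\in[0,\infty].$$
The second limit exists by monotonicity. The set of typical points will not depend on $\omega$.

**Proposition 4.** *The function $F$ has the following properties.*

- **(F1)** *$F$ is monotone under inclusion, and $F(\widehat T)=F(T)$ for star-shaped $T$.*
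- **(F2)** *$F(A\cup B)+F(C)\le F(A)+F(B)$ whenever $\emptyset\neq C\subset A\cap B$.*
- **(F3)** *$F([a,a+v])=h(v)$ for all $a\in\mathbb R^k$ and $v\in\mathcal V$.*

*Proof.* Monotonicity is clear, and Lemma 2 gives the rest of (F1).

Call two sets *close* if their Hausdorff distance is at most $\delta/(2L)$. By (4), if $A$ and $A'$ are close, then $d_{nA}$ and $d_{nA'}$ agree up to a factor $e^{L+\delta n/2}$. For large $n$ this factor is less than $e^{\delta n}/3$.

For (F2), fix a rational $\delta>0$. Choose finite sets $A',B',C'\subset\mathbb Q^k$ close to $A,B,C$, with $C'\subset A'\cap B'$. Apply Lemma 1 to $(\rho_0,\rho_1,\rho_2)=(d_{nC'},d_{nA'},d_{nB'})$ with radius $e^{-2\delta n}$. Passing back to $A,B,C$ gives
$$F_\delta(A\cup B)+F_\delta(C)\le F_{3\delta}(A)+F_{3\delta}(B).$$
Let $\delta\to0$.

For (F3), fix $v\in\mathcal V$ and a small rational $\delta>0$. By (7) and Lemma 3, the sets
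$$Z_j=\big\{z:\ \big|\tfrac1nI_z(n[0,v],e^{-2\delta n})-h(v)\big|\le3C_v\delta\ \text{ for all }n\ge j\big\}$$
have measure tending to $1$. We may assume that $x$ satisfies Wiener's ergodic theorem for each $Z_j$.

Given $a$, the ball with centre $na$ and radius $n\delta/(2L)$ fills a fixed proportion of the ball with centre $0$ and radius $n(|a|+\delta/(2L))$. Choose $j$ so that $1-\mu(Z_j)$ is less than this proportion. Then for all large $n$ there is $a_n$ with $|a_n-a|\le\delta/(2L)$ and $z_n=\alpha^{na_n}x\in Z_j$.

By invariance of $\mu$, we have $I_x(n[a_n,a_n+v],\cdot)=I_{z_n}(n[0,v],\cdot)$. Since $[a_n,a_n+v]$ is close to $[a,a+v]$,
$$F_\delta([a,a+v])\le h(v)+3C_v\delta,\qquad F_{3\delta}([a,a+v])\ge h(v)-3C_v\delta.$$
Let $\delta\to0$. ∎

## 5. The three properties determine $F(K)$

**Proposition 5.** $F(K)=H$.

*Proof.* Sets in this proof are nonempty, compact and convex. By (F1), $F(A)$ depends only on $\sigma(A)$ and is nondecreasing in it. We write $F(\mathbf a)=F(A)$ when $\mathbf a=\sigma(A)$. Put
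$$A\vee B=\operatorname{conv}(A\cup B),\qquad F(A\mid B)=F(A\vee B)-F(B).$$
If $A$ meets $B$, then $A\cup B$ is star-shaped, so $F(A\vee B)=F(A\cup B)\le F(A)+F(B)$.

**Step 1: continuity.** Let $z$ maximize $\lambda$ on $A$, and let $\varepsilon>0$ be rational. Replacing $A$ by $A\vee[z,z+\varepsilon\lambda]$ raises $\max_A\lambda$ by $\varepsilon$, and raises $F$ by at most $\varepsilon h(\lambda)$. Doing this for each $\lambda$ in turn shows that
$$F(B)\le F(A)+\|\sigma(B)-\sigma(A)\|_\infty\sum_{\lambda\in\Lambda}h(\lambda).$$
Since $F(\{0\})=0$, the function $F$ is finite and Lipschitz in the support vector. By (F3), (2) and density,
$$F([a,a+v])=\tfrac12\sum_i\gamma_i|\chi_i(v)|\qquad\text{for all }a,v\in\mathbb R^k.$$

Also, applying (F2) to $A\vee B$ and $\widehat{B'}$, with common subset $B$, gives
$$F(A\mid B')\le F(A\mid B)\qquad\text{whenever }\sigma(B)\le\sigma(B'). \tag{8}$$

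**Step 2: opposite chambers are independent.** Call $v$ *regular* if $\lambda(v)\ne0$ for all $\lambda\in\Lambda$. Its closed chamber is
$$W(v)=\{t:\lambda(t)\ge0\text{ for all }\lambda\in\Lambda\text{ with }\lambda(v)>0\}.$$

*If $v$ is regular, $b\in A\cap B$, $A\subset b-W(v)$ and $B\subset b+W(v)$, then $F(A\vee B)=F(A)+F(B)$.*

To see this, put $J(A,B)=F(A)+F(B)-F(A\vee B)$. This quantity is symmetric and equals $F(A)-F(A\mid B)$. By (8) it is therefore nondecreasing in both support vectors. For large $R$, the segments $A'=[b-Rv,b]$ and $B'=[b,b+Rv]$ satisfy $\sigma(A)\le\sigma(A')$ and $\sigma(B)\le\sigma(B')$. By the formula for segments,
$$0\le J(A,B)\le J(A',B')=0.$$

**Step 3: the cost of moving one face does not depend on the other faces.** Let $\Omega$ be the set of $\mathbf a\in\mathbb R^\Lambda$ such that, for each $\lambda$, some point $q$ satisfies
$$\lambda(q)=a_\lambda,\qquad\nu(q)<a_\nu\quad\text{for all }\nu\in\Lambda\setminus\{\lambda\}.$$
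The set $\Omega$ is open and convex, and each $\mathbf a\in\Omega$ is the support vector of $P(\mathbf a)$. Every support vector lies in the closure of $\Omega$. Indeed $\sigma(A)+(\varepsilon,\dots,\varepsilon)\in\Omega$, as one sees by taking $q=z+\varepsilon\lambda$ with $z$ maximizing $\lambda$ on $A$.

Fix $\mathbf a\in\Omega$, $\lambda\in\Lambda$ and a point $q$ as above. Choose $w\perp\lambda$ with $\nu(w)\ne0$ for all $\nu\ne\pm\lambda$, so small that
$$S=[q-w,\,q+w]\subset P(\mathbf a).$$
(If $k=1$, take $w=0$.) Let $\varepsilon>0$ be smaller than $|\nu(w)|$ for all $\nu\ne\pm\lambda$. Then the vectors $w\pm\varepsilon\lambda$ are regular, and both of their chambers contain $w$. The thin triangle
$$\Delta=S\vee\{q+\varepsilon\lambda\}$$
has $\sigma(\Delta)=\sigma(S)+\varepsilon\mathbf e_\lambda$, where $\mathbf e_\lambda$ is the coordinate vector in $\mathbb R^\Lambda$.

For $R>1$, attach a long segment to each end of $S$:
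$$B_1=[q-Rw,\ q-w],\qquad B_2=[q+w,\ q+w+R(w-\varepsilon\lambda)].$$
Let $X$ be either $S$ or $\Delta$. Step 2 applies to the pair $(B_1,X)$, with $b=q-w$ and $v=w+\varepsilon\lambda$. It also applies to the pair $(B_1\vee X,B_2)$, with $b=q+w$ and $v=w-\varepsilon\lambda$. Hence
$$F(B_1\vee X\vee B_2)=F(B_1)+F(X)+F(B_2).$$
Put $S_R=B_1\vee S\vee B_2$. Subtracting the two cases gives
$$F(\Delta\mid S_R)=F(\Delta\mid S).$$

The $\lambda$-coordinate of $\sigma(S_R)$ is $a_\lambda$, and every other coordinate tends to $+\infty$ with $R$. So if $\mathbf c\ge\mathbf a$ is any support vector with $c_\lambda=a_\lambda$, then $\sigma(S)\le\mathbf c\le\sigma(S_R)$ for large $R$. By (8) and the last display,
$$F(\mathbf c+\varepsilon\mathbf e_\lambda)-F(\mathbf c)=F(\Delta\mid P(\mathbf c))=F(\Delta\mid S).$$
The right side does not depend on $\mathbf c$.

If $\mathbf a,\mathbf a'\in\Omega$ and $a_\lambda=a'_\lambda$, compare each of them with $\mathbf c=\max(\mathbf a,\mathbf a')$. This shows that the upper right derivative of $F$ in the direction $\mathbf e_\lambda$ is, on $\Omega$, a function $g_\lambda(a_\lambda)$ of one coordinate. The function $g_\lambda$ is defined on all of $\mathbb R$, and it is bounded and measurable because $F$ is Lipschitz.

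Put $G_\lambda(s)=\int_0^sg_\lambda$. Then $F(\mathbf a)-\sum_\lambda G_\lambda(a_\lambda)$ is constant along coordinate segments in $\Omega$, hence constant on $\Omega$. By continuity and $F(\{0\})=0$,
$$F(A)=\sum_{\lambda\in\Lambda}G_\lambda\big(\max_A\lambda\big)\qquad\text{for every convex }A. \tag{9}$$

**Step 4: symmetric sets.** Let $\Lambda_+$ contain one vector from each pair $\pm\lambda$. For $\lambda\in\Lambda_+$, let $c_\lambda$ be the sum of $\gamma_i|\chi_i|$ over the $\chi_i$ parallel to $\lambda$, and put
$$\psi_\lambda(s)=G_\lambda(|s|)+G_{-\lambda}(|s|)-c_\lambda|s|.$$
If $A=-A$, then (9) reads
$$F(A)-\sum_i\gamma_i\max_A\chi_i=\sum_{\lambda\in\Lambda_+}\psi_\lambda\big(\max_A\lambda\big).$$
By Step 1, the left side vanishes for $A=[-v,v]$. Therefore
$$\sum_{\lambda\in\Lambda_+}\psi_\lambda(\lambda(v))=0\qquad\text{for all }v.$$

We finish with a classical device for sums of ridge functions. Fix $\lambda\in\Lambda_+$. For each other $\nu\in\Lambda_+$, choose $u_\nu$ with $\nu(u_\nu)=0$ and $\lambda(u_\nu)=1$. Differentiate the identity, in the sense of distributions, once along each $u_\nu$. This kills every term except the one indexed by $\lambda$, so $\psi_\lambda$ is a polynomial. It is also Lipschitz, even, and zero at $0$, so $\psi_\lambda=0$. Taking $A=K$ gives $F(K)=H$. ∎

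## 6. Proof of the Theorem

**Upper bound in (3).** For fixed $\varepsilon$ and $\delta$, we have $e^{-\delta n}<\varepsilon$ for large $n$. Hence $\lim_{n\to\omega}\frac1nI_x(nK,\varepsilon)\le F(K)=H$. Since $\omega$ is arbitrary,
$$\limsup_{n\to\infty}\tfrac1nI_x(nK,\varepsilon)\le H.$$

**Lower bound in (3).** Choose $v_1,\dots,v_m\in K$ so that each $\lambda\in\Lambda$ attains its maximum over $K$ at one of them. Put $S_j=[0,v_j]$ and $T=\bigcup_jS_j$. Then $T$ is star-shaped and $\widehat T=\widehat K$, so $F(T)=H$ for every $\omega$.

Fix small rational $\varepsilon,\delta>0$, and define
$$\rho^{(0)}=d_{nK}/\varepsilon,\qquad\rho^{(j)}=\max\big(\rho^{(j-1)},\,e^{\delta n}d_{nS_j}\big).$$
For large $n$, Lemma 1 applies with radius $2^{j-1}$ to
$$(\rho_0,\rho_1,\rho_2)=\big(d_{nS_j}/\varepsilon,\ \rho^{(j-1)},\ e^{\delta n}d_{nS_j}\big).$$
Sum the resulting inequalities over $j=1,\dots,m$. The terms involving the $\rho^{(j)}$ telescope. Since $\rho^{(m)}\ge e^{\delta n}d_{nT}$, we get, for almost every $x$ and all large $n$,
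$$I_x(nT,2^me^{-\delta n})\le I_x(nK,\varepsilon)+\sum_{j=1}^m\Big[I_x(nS_j,e^{-\delta n})-I_x(nS_j,2^{m+1}\varepsilon)\Big]+2m\log n.$$

Divide by $n$. The lower limit of the left side is at least $H$, because $F(T)=H$ for every $\omega$. By Lemma 3,
$$H\le\liminf_{n\to\infty}\frac{I_x(nK,\varepsilon)}n+\sum_{j=1}^m\Big[h(v_j)+C_{v_j}\delta-\liminf_{n\to\infty}\frac{I_x(nS_j,2^{m+1}\varepsilon)}n\Big].$$
By (7), the sum tends to $0$ as $\delta,\varepsilon\to0$. This proves (3).

**Covering numbers.** Fix $\beta\in(0,1)$ and $\eta>0$. Let $Y$ be the set of $x$ with
$$\mu(B_{nK}(x,\varepsilon/2))\ge e^{-n(H+\eta)}\qquad\text{and}\qquad\mu(B_{nK}(x,2\varepsilon))\le e^{-n(H-\eta)}.$$
By (3), for every small $\varepsilon$ and all large $n$, we have $\mu(Y)\ge\max\big(1-\beta,\frac{1+\beta}2\big)$.

Take a maximal subset of $Y$ with mutual $d_{nK}$-distances greater than $\varepsilon$. Its $\varepsilon/2$-balls are disjoint and its $\varepsilon$-balls cover $Y$. So $N(n,\varepsilon,\beta)\le e^{n(H+\eta)}$.

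Conversely, a set of measure at least $1-\beta$ meets $Y$ in measure at least $\frac{1-\beta}2$. An $\varepsilon$-ball that meets $Y$ has measure at most $e^{-n(H-\eta)}$. So $N(n,\varepsilon,\beta)\ge\frac{1-\beta}2e^{n(H-\eta)}$.

Since $\eta$ is arbitrary, $sh_\mu(\alpha,p)=H$. ∎

**Remark (numbers satisfying (2) always exist).** Run the argument without assuming (2), taking $\mathcal V\supset\mathbb Q^k\cup\mathbb Q\Lambda$. Any given vector can be added to $\mathcal V$, so Step 1 shows that $h$ is continuous and that $F([a,a+v])=h(v)$ for all $a,v$. Steps 2 and 3 are unchanged.

Put $\tilde G_\lambda(s)=G_\lambda(|s|)+G_{-\lambda}(|s|)$, so that $2h(v)=\sum_{\Lambda_+}\tilde G_\lambda(\lambda(v))$. Since $h$ is homogeneous, the argument of Step 4 applies to $\tilde G_\lambda(\theta s)-\theta\tilde G_\lambda(s)$ for each $\theta>0$. It gives $\tilde G_\lambda(s)=c_\lambda|s|$ for constants $c_\lambda\ge0$. For $\lambda\in\bigcap_i\ker\chi_i$, Ruelle's inequality gives $c_\lambda=2h(\lambda)=0$. Thus $h$ has the form (2). In particular, we recover Hu's theorem [Hu] that $h$ is a seminorm which is linear on each Weyl chamber.
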